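\documentclass[11pt]{amsart}
\usepackage{amssymb,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\g}{\mathfrak g}
\newcommand{\R}{\mathbb R}
\newcommand{\Fun}{\mathcal O}
\newcommand{\Lie}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ber}{Ber}

\title{Quantum lifts in Chern--Simons theory by counting leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a simply connected closed oriented manifold and $V$ a cyclic $L_\infty$ algebra. Braun and Lazarev showed that unimodular and quantum lifts of the minimal model of $\Omega(M)\otimes V$ are governed by $\chi(M)$ and the unimodularity of $V$. We prove their theorem by counting leaves in the homotopy transfer formula: a tree with more than one vertex raises form degree, so it contributes no trace. The proof does not need simple connectivity. In positive dimension it also gives an exact criterion for a quantum lift.
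\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected oriented $n$-manifold. Let $V$ be a finite-dimensional $\mathbb Z/2$-graded real cyclic $L_\infty$ algebra whose pairing has parity opposite to $n$. Then $\Omega(M)\otimes V$ is an odd cyclic $L_\infty$ algebra. Let $\g(M,V)$ be any cyclic minimal model of it.

\begin{theorem}\label{main}\
\begin{enumerate}
\item[(a)] $\g(M,V)$ has a unimodular lift if and only if $\chi(M)=0$ or $V$ has a unimodular lift.
\item[(b)] If $n\ge1$, the same condition is necessary and sufficient for $\g(M,V)$ to have a quantum lift.
\item[(c)] If $n=0$, that condition is necessary for a quantum lift, and strict unimodularity of $V$ is sufficient.
\end{enumerate}
\end{theorem}

\subsection*{Previous results}
For simply connected $M$, Braun and Lazarev \cite[Theorem 8.6, Corollary 8.7]{BL} proved (a) and deduced that its condition is necessary for a quantum lift. They proved that a quantum lift exists if $\chi(M)=0$ or $V$ is \emph{strictly} unimodular. They also noted that their argument covers formal manifolds.

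Theirs is the only proof I know in this generality. It replaces $\Omega(M)$ by a finite-dimensional Poincar\'e duality model, using the Lambrechts--Stanley theorem \cite{LS}. It compares the two cyclic structures using the Hamilton--Lazarev theorem on cyclic $C_\infty$ algebras \cite{HL}. It then carries this comparison through the tensor product with $V$, using the model category of cyclic operads.

Quantum lifts and related structures have also been constructed analytically, by renormalisation \cite{Co} and by configuration space integrals \cite{CM,CW,CV}. For the Poisson sigma model built on the cohomology ring of a surface, a criterion like (b) appears in \cite[Theorem B.2]{PSM}. That model has no higher products on cohomology, and its trace computation corresponds to our one-vertex term.

\subsection*{What is new}
We show that the Hodge-transferred structure on $H^*(M)\otimes V$ satisfies the exact identity
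\[
\dv Q_{H^*(M)\otimes V}=\chi(M)\,\eps^*\dv Q_V,
\]
where $\eps$ is the projection to $H^0(M)\otimes V=V$. The lifts can be read off from it. None of the three tools of \cite{BL} listed above is used, and there is no renormalisation and no configuration space integral. The result is also stronger than that of \cite{BL}: the fundamental group is arbitrary, and (b) closes the gap between the necessary and the sufficient condition.

The argument is in Section~\ref{proof}. It uses only the Hodge theorem and the tree formula for homotopy transfer. Section~\ref{models} proves, for completeness, the standard fact that lifts pass to minimal models; \cite{BL} needs this as well. Section~\ref{strict} recovers the companion result of \cite{BL} on strict tensor products.

Two ideas are borrowed. Cattaneo and Mn\"ev \cite[proof of Proposition 4]{CM} used the side conditions to discard insertions of the unit, and the case of a quadratic Lie algebra in dimension three is implicit in their work. Degree counts are also used to exclude loop graphs when $H^1(M)=0$ and $n\geq4$; see \cite{CW} and \cite[Corollary 13.6]{W}. Our observation is that such a count, applied to the \emph{trace of a tree}, needs only that $M$ be connected.

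\section{Definitions}

We use the same letter for an $L_\infty$ algebra $W$ and for its parity-reversed space, on which the brackets $\ell_k$, $k\ge1$, are odd and graded symmetric. The brackets are the Taylor coefficients of an odd vector field $Q=Q_W$ with $Q^2=0$. It acts on the algebra $\Fun(W)$ of formal power series on $W$. A morphism is a formal map preserving the origin and intertwining the vector fields. It is \emph{strict} if it is linear. The algebra is \emph{minimal} if $\ell_1=0$.

A \emph{cyclic} structure is a constant $Q$-invariant two-form $\omega$, required to be nondegenerate when $\dim W<\infty$. Cyclic morphisms preserve these forms. A \emph{cyclic minimal model} of $L$ is a minimal cyclic algebra $N$ with a cyclic quasi-isomorphism $N\to L$. This includes the minimal models of \cite{BL}: the homotopy in their definition integrates to a cyclic isomorphism of $L$ with the sum of $N$ and an acyclic complex.

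Suppose $\dim W<\infty$. The divergence $\dv Q\in\Fun(W)$ has Taylor coefficients
\begin{equation}\label{trace}
(w_1,\dots,w_{k-1})\longmapsto \str \ell_k(w_1,\dots,w_{k-1},-),
\end{equation}
where $\str$ is the supertrace. Its constant term vanishes because $\ell_1$ is odd. A \emph{unimodular lift} \cite{G,BL} is an even $f\in\Fun(W)$ with
\begin{equation}\label{uni}
Qf+\tfrac12\dv Q=0 .
\end{equation}
The algebra is \emph{strictly unimodular} if $\dv Q=0$.

If $W$ is also odd cyclic, $\omega$ defines an odd Poisson bracket and a constant-coefficient odd Laplacian $\Delta$. We have $Q=\{S_0,-\}$ for an even function $S_0$, with $\{S_0,S_0\}=0$ and $\Delta S_0=\frac12\dv Q$. Here $S_0$ includes the quadratic term that generates $\ell_1$. A \emph{quantum lift} is an even series $S=S_0+\hbar F$, with $F\in\Fun(W)[[\hbar]]$, such that $\hbar\Delta S+\frac12\{S,S\}=0$. Equivalently,
\begin{equation}\label{qme}
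QF+\tfrac12\dv Q+\hbar\bigl(\Delta F+\tfrac12\{F,F\}\bigr)=0 .
\end{equation}
Constant terms of $f$ and $F$ play no role, and we take them to be zero. Setting $\hbar=0$ in \eqref{qme} shows that a quantum lift gives a unimodular lift.

\section{The proof}\label{proof}

\subsection{The transferred structure}
Put $H=H^*(M)$ and $\chi=\chi(M)$, and choose a Riemannian metric. Let $i\colon H\to\Omega(M)$ be the inclusion of harmonic forms and $p$ the harmonic projection. Let $h=d^*G$, where $G$ is the Green operator. Then $h$ has degree $-1$, and the Hodge theorem gives $pi=\id$, $dh+hd=\id-ip$ and
\begin{equation}\label{side}
i(1)=1,\qquad hi=0,\qquad hh=0,\qquad ph=0 .
\end{equation}
Tensoring with $\id_V$ gives a contraction of $\Omega(M)\otimes V$ onto
\[
W=H\otimes V,\qquad\text{with differential } m_1=\id\otimes\ell_1 .
\]

The homotopy transfer theorem \cite[\S10.3]{LV} extends $m_1$ to an $L_\infty$ structure on $W$, with
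\begin{equation}\label{trees}
m_k(a_1\otimes v_1,\dots,a_k\otimes v_k)=\sum_T\pm\,\mu_T(a_1,\dots,a_k)\otimes\ell_T(v_1,\dots,v_k)\qquad(k\ge2).
\end{equation}
The sum is over rooted trees with $k$ labelled leaves in which every vertex has at least two inputs. The map $\ell_T$ composes the brackets of $V$ along $T$. The map $\mu_T$ applies $i$ at the leaves, the wedge product at the vertices, $h$ on the internal edges and $p$ at the root. The one-vertex tree gives the usual tensor product of the ring $H$ with $V$. The signs of the other terms will not matter.

The same theorem gives a quasi-isomorphism $I\colon W\to\Omega(M)\otimes V$. Its linear part is $i\otimes\id$, and its higher components take values in $\im h\otimes V$. Coexact forms are orthogonal to coclosed forms under $\int_M\alpha\wedge\beta$, so $\im h$ is orthogonal to $\im i+\im h$. Hence $I^*\omega$ is the constant form given by the Poincar\'e pairing on $H$ and the pairing on $V$. It is nondegenerate, and it is $Q_W$-invariant because $I$ is a morphism. Thus $W$ and $I$ are cyclic. If $V$ is minimal, $W$ is already a cyclic minimal model.

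\subsection{Counting leaves}

\begin{lemma}\label{count}
Let $T$ have $e\ge1$ internal edges, and let $a_1,\dots,a_k\in H$ be homogeneous. If $\mu_T(a_1,\dots,a_k)\ne0$, then its degree is strictly greater than $\deg a_k$.
\end{lemma}

\begin{proof}
Call an input of a vertex \emph{essential} if it is an internal edge or a leaf of positive degree. Since $M$ is connected, all other inputs are constants.

Every vertex has at least two essential inputs. To see this, suppose a vertex has at most one. If that input is an internal edge, the product at the vertex lies in $\im h$. The next operator is $h$ or $p$, and it kills the product by \eqref{side}. Otherwise all inputs are leaves, and the product lies in $\im i$. Such a vertex is not the root vertex, since $e\geq1$. So the next operator is $h$, which again kills the product.

Let $r$ be the number of leaves of positive degree. There are $e+1$ vertices and $e+r$ essential inputs. Hence $e+r\ge2(e+1)$, that is, $r\ge e+2$. At least $e+1$ of $a_1,\dots,a_{k-1}$ therefore have positive degree, and
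\[
\deg\mu_T(a_1,\dots,a_k)=\sum_{j=1}^k\deg a_j-e\ \ge\ \deg a_k+1.\qedhere
\]
\end{proof}

Let $\eta\colon V\to W$ be the map $v\mapsto 1\otimes v$, and let $\eps\colon W\to V$ be the projection to $H^0\otimes V$. Then $\eps\eta=\id$.

\begin{prop}\label{key}
The maps $\eta$ and $\eps$ are strict morphisms, and
\begin{equation}\label{div}
\dv Q_W=\chi\,\eps^*\dv Q_V .
\end{equation}
\end{prop}

\begin{proof}
Let $T$ have an internal edge. By Lemma~\ref{count}, $\mu_T$ has no component in $H^0$. Also $\mu_T(1,\dots,1)=0$, since its degree is negative. So only one-vertex trees matter for the first claim. That claim follows because $\R\to H$ and $H\to H^0=\R$ are ring maps.

For \eqref{div}, fix homogeneous elements $a_j\otimes v_j$, $1\le j<k$. By \eqref{trace} we must compute the supertrace of
\[
m_k(a_1\otimes v_1,\dots,a_{k-1}\otimes v_{k-1},-)\colon H\otimes V\to H\otimes V .
\]
An operator that strictly raises the degree in $H$ has supertrace zero. By Lemma~\ref{count}, this disposes of every tree with an internal edge. It also disposes of the one-vertex tree, unless $a_1,\dots,a_{k-1}$ all have degree zero. When they all equal $1$, that tree gives the operator $\id_H\otimes\ell_k(v_1,\dots,v_{k-1},-)$. Its supertrace is $\chi\cdot\str\ell_k(v_1,\dots,v_{k-1},-)$. This proves \eqref{div}.
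\end{proof}

\subsection{The lifts}\label{lifts}
Suppose $W$ has a unimodular lift $F$. Pulling back \eqref{uni} along $\eta$ and using Proposition~\ref{key} gives
\[
Q_V(\eta^*F)+\tfrac12\chi\dv Q_V=0 .
\]
So either $\chi=0$, or $\eta^*F/\chi$ is a unimodular lift of $V$.

Conversely, suppose that $\chi=0$ or that $V$ has a unimodular lift $f$. Put $F=0$ in the first case and $F=\chi\,\eps^*f$ in the second. By Proposition~\ref{key}, $F$ is a unimodular lift of $W$.

Now let $n\ge1$. The form on $W$ pairs $H^j\otimes V$ with $H^{n-j}\otimes V$. So every term of $\Delta F$ and of $\{F,F\}$ contains a derivative in a direction of positive form degree. But $F$ depends only on the coordinates of $H^0\otimes V$. Hence $\Delta F=\{F,F\}=0$, and \eqref{qme} holds. Thus
\[
S=S_0+\hbar\,\chi(M)\,\eps^*f\qquad(\text{or } S=S_0\text{ if }\chi(M)=0)
\]
is a quantum lift of $W$. If $n=0$, then $W=V$, and $S=S_0$ is a quantum lift whenever $V$ is strictly unimodular.

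Since a quantum lift gives a unimodular lift, this proves all of Theorem~\ref{main} with $W$ in place of $\g(M,V)$. The theorem for every cyclic minimal model follows by applying the next proposition to $I\colon W\to\Omega(M)\otimes V$.\qed

\medskip
As in \cite{BL}, we do not claim that the lift is equivalent to the perturbative one of \cite{Co}.

\section{Passing to a minimal model}\label{models}

This section contains nothing new and does not involve $M$. Step 2 below is Kajiura's decomposition \cite{Ka}. Step 3 is the Batalin--Vilkovisky fibre integral in algebraic form; see \cite{CM,BM}. Step 4 is Moser's argument; compare \cite{KS,CL}.

\begin{prop}\label{inv}
Let $L$ be an odd cyclic $L_\infty$ algebra. Let $W\to L$ and $N\to L$ be cyclic quasi-isomorphisms, with $W$ and $N$ finite-dimensional and $N$ minimal. Then $N$ has a unimodular lift if and only if $W$ does, and $N$ has a quantum lift if $W$ does.
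\end{prop}

We use two classical facts.
\begin{itemize}
\item Every $L_\infty$ algebra is isomorphic to the direct sum of a minimal one and an acyclic complex with no higher brackets \cite[\S4.5]{Ko}. No pairing is involved here.
\item The operator $g\sqrt{dx}\mapsto(\Delta g)\sqrt{dx}$ on half-densities is independent of the Darboux coordinates $x$ \cite{Kh}. Explicitly, if $\phi$ preserves the odd symplectic form and $b=(\Ber\phi'/\Ber\phi'(0))^{1/2}$, then $\Delta(b\,\phi^*g)=b\,\phi^*\Delta g$.
\end{itemize}

\begin{proof}
\emph{Step 1: isomorphisms preserve the existence of lifts.}
Equation \eqref{uni} says that the volume form $e^{2f}dx$ is $Q$-invariant, so isomorphisms transport unimodular lifts. With $g=e^F$, equation \eqref{qme} becomes
\[
Dg=0,\qquad D=Q+\tfrac12\dv Q+\hbar\Delta .
\]
So a quantum lift is an even solution $g\in\Fun(W)[[\hbar]]$ with constant term $1$. On half-densities $D$ is $\Lie_Q+\hbar\Delta$, where $\Lie$ is the Lie derivative. Hence cyclic isomorphisms transport quantum lifts.

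\smallskip
\emph{Step 2: splitting $W$.}
Choose a complement $N'$ to $\im\ell_1$ in $\ker\ell_1$. The form is nondegenerate on $N'$, and $W=N'\oplus C$, where $C=(N')^\perp$ is an acyclic subcomplex. Let $q$ be the linear part of $Q$. Write $\Fun(W)=\Fun(N')\oplus J$, where $J$ is the ideal generated by the coordinates on $C$. Then $q$ kills $\Fun(N')$, and $(J,q)$ is acyclic in each polynomial degree.

Write $S_0=s_2+s_3+\cdots$ by polynomial degree. Let $k\ge3$, and suppose that $s_j\in\Fun(N')$ for $3\le j<k$. The degree $k$ part of $\{S_0,S_0\}=0$ shows that $qs_k\in\Fun(N')\cap J=0$. So the $J$-component of $s_k$ is $qR$, for some odd $R$ of degree $k$. The time-one Hamiltonian flow of $\pm R$ removes this component and leaves lower degrees unchanged. The composite of these flows converges formally. By Step 1 we may therefore assume that $W=N'\oplus C$ as cyclic algebras, where $N'$ is minimal and $C$ has no higher brackets.

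\smallskip
\emph{Step 3: discarding $C$.}
Now $Q_W=Q_{N'}+q$ and $\dv q=0$. So unimodular lifts restrict from $W$ to $N'$ and pull back from $N'$ to $W$.

Also $D_W=D_{N'}+q+\hbar\Delta_C$. Under $[q,-]$, the homogeneous second-order operators on $C$ with constant coefficients form the acyclic complex $S^2C$. Since $q$ preserves the form, $[q,\Delta_C]=0$. Hence $\Delta_C=[q,P]$ for some even $P\in S^2C$, and
\[
e^{\hbar P}D_W=(D_{N'}+q)\,e^{\hbar P}.
\]
Restriction to $N'$ kills the image of $q$. So if $g$ is a quantum lift of $W$, then $(e^{\hbar P}g)|_{N'}$ is a quantum lift of $N'$.

\smallskip
\emph{Step 4: $N$ and $N'$ are cyclically isomorphic.}
Both have cyclic quasi-isomorphisms to $L$. By the first classical fact, choose coordinates in which $L=B\oplus C'$, with $B$ minimal and $C'$ acyclic with no higher brackets. In these coordinates the form $\omega$ of $L$ may be nonconstant, but it is still closed and $Q$-invariant.

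A contracting homotopy of $C'$ gives an odd linear vector field $K$ such that $[Q,K]$ is the Euler field of $C'$. Decompose $\omega=\sum_{j\ge0}\omega^{(j)}$ by weight for this Euler field. Each term is closed and $Q$-invariant, so $j\omega^{(j)}=\Lie_Q\Lie_K\omega^{(j)}$. Therefore
\[
\omega=\omega^{(0)}+\Lie_Q\Bigl(\sum_{j\geq1}\tfrac1j\Lie_K\omega^{(j)}\Bigr).
\]
Here $\omega^{(0)}$ is pulled back from $B$, and the form in parentheses is closed.

The composites $N\to L\to B$ and $N'\to L\to B$ are quasi-isomorphisms of minimal algebras, hence isomorphisms. They carry the forms of $N$ and $N'$ to $Q$-invariant symplectic forms $\omega_0$ and $\omega_1$ on $B$. By the last display, $\omega_1-\omega_0=\Lie_Q\beta$ for a closed two-form $\beta$.

On $B$ the field $Q$ has no constant or linear term. So the forms $\omega_t=\omega_0+t\Lie_Q\beta$ agree at the origin, and all are symplectic. Choose a primitive of $\beta$ that vanishes at the origin. Its $\omega_t$-dual is, up to sign, an odd vector field $Y_t$ with $Y_t(0)=0$ and $\Lie_{Y_t}\omega_t=\beta$. Put $X_t=[Q,Y_t]$. This field commutes with $Q$, has no constant or linear term, and satisfies
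\[
\Lie_{X_t}\omega_t=\Lie_Q\beta=\tfrac{d}{dt}\omega_t .
\]
The formal flow $\psi_t$ of $-X_t$ thus preserves $Q$ and satisfies $\psi_1^*\omega_1=\omega_0$. So $N\cong N'$ as cyclic algebras, and Steps 1 and 3 finish the proof.
\end{proof}

\section{Strict tensor products}\label{strict}

The following is \cite[Theorem 7.10]{BL}. We did not need it, but it is the one-vertex case of our computation, and here the argument is essentially theirs. Call a finite-dimensional commutative differential $\mathbb Z/2$-graded algebra $A$ \emph{unimodular} if every multiplication operator has supertrace zero.

\begin{prop}
Let $A$ be a finite-dimensional commutative differential $\mathbb Z/2$-graded algebra and $V$ a finite-dimensional $L_\infty$ algebra, over a field of characteristic zero. Then $A\otimes V$ has a unimodular lift (respectively, is strictly unimodular) if and only if $A$ is unimodular or $V$ has a unimodular lift (respectively, is strictly unimodular).
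\end{prop}

\begin{proof}
All conditions are linear, so we may pass to the algebraic closure. Even idempotents are cycles, so $A$ is a product of differential algebras, each local or nilpotent. (The second kind occurs only if $A$ has no unit.) A direct sum of $L_\infty$ algebras has either property exactly when every summand does, since lifts can be added and restricted. So we may assume that $A$ has one factor.

If $A$ is unimodular, then $\dv Q_{A\otimes V}=0$ by \eqref{trace}. Otherwise $A$ is local, with augmentation $\eps$, and multiplication by $a$ has supertrace $c\,\eps(a)$, where $c=\str\id_A\ne0$. Multiplication by $da$ is a commutator, so $\eps d=0$. Thus $\eps$ and the unit $\eta$ induce strict morphisms, and \eqref{trace} gives $\dv Q_{A\otimes V}=c\,\eps^*\dv Q_V$. Both claims follow by pulling back along $\eta$ and $\eps$, as in Section~\ref{lifts}.
\end{proof}

\end{document}
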